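\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{nota}[teo]{Remark}
\numberwithin{equation}{section}
\renewcommand\theenumi{\roman{enumi}}

\newcommand\ad{\operatorname{ad}}
\newcommand\Iso{\operatorname{Iso}}
\newcommand\OO{\operatorname{O}}
\newcommand\SU{\operatorname{SU}}
\newcommand\trace{\operatorname{trace}}
\newcommand\so{\mathfrak{so}}
\newcommand\ga{\mathfrak{a}}
\newcommand\gk{\mathfrak{k}}
\newcommand\gp{\mathfrak{p}}
\newcommand\gs{\mathfrak{s}}
\newcommand\cyc{\mathfrak{S}}

\begin{document}

\title{A geometric characterization of naturally reductive spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize naturally reductive spaces by their curvature, without assuming homogeneity. A Riemannian manifold is locally naturally reductive if and only if, from each point, the curvature tensor rotates uniformly along geodesics up to second order, with angular velocity given by a $3$-form. Equivalently, the Jacobi equation has constant coefficients with respect to some metric connection with skew torsion. This gives the geometric definition asked for by Olmos and Reggiani. We also prove that a metric connection with skew torsion and parallel curvature has parallel torsion, apart from flat factors on the $7$-sphere. So the hypothesis on the torsion in the Ambrose-Singer characterization is superfluous, and the Cartan-Schouten theorem extends from flat to parallel curvature. Finally, a naturally reductive space, together with its full isotropy group, is determined by $R$ and $\nabla R$ at one point.
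\end{abstract}

\maketitle

\section{Introduction}

A symmetric space can be recognized without knowing any of its isometries. By Cartan's theorem it is enough that $\nabla R=0$ or, equivalently, that the Jacobi operator be parallel along every geodesic. Naturally reductive spaces, which include the symmetric spaces and the normal homogeneous ones, are instead defined through a presentation $M=G/H$ and a reductive decomposition. Olmos and Reggiani \cite{OR1,OR2} proved that the canonical connection of such a space does not depend on the presentation, apart from some symmetric exceptions. This led them to ask, in the introduction of \cite{OR1}, for a geometric definition of compact naturally reductive spaces that reduces to the usual one for symmetric spaces. In this article we give such a definition, which is local and does not need compactness.

The metric connections with the same geodesics as the Levi-Civita connection $\nabla$ are the connections $\nabla^\tau=\nabla+\tau$, where $\langle\tau_XY,Z\rangle=\tau(X,Y,Z)$ is a $3$-form. We call $\nabla^\tau$ a {\it canonical connection} if both $\tau$ and the curvature $R^\tau$ are $\nabla^\tau$-parallel, and we say that $M$ is {\it locally naturally reductive} if it has a canonical connection. If $M$ is complete and simply connected, this means that $M$ is a naturally reductive homogeneous space \cite{AS,K1,TV}. This classical description is the infinitesimal form of a presentation, since $\tau$ and $R^\tau$ are structure constants of a transitive Lie algebra. Singer's criterion for homogeneity \cite{Si} is intrinsic, but it compares different points and the number of derivatives that it uses cannot be bounded independently of the dimension \cite{M}. Jentsch and Weingart \cite{JW} point out that no condition comparable to $\nabla R=0$ seems to be known for a wider class of homogeneous spaces.

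In what follows a dot denotes the action of skew-symmetric endomorphisms on tensors, as derivations.

\begin{teo}\label{main}
For a connected Riemannian manifold $M$ the following conditions are equivalent:
\begin{enumerate}
\item $M$ is locally naturally reductive.
\item For each $p\in M$ there is a $3$-form $\tau$ on $T_pM$ such that
\begin{equation}\label{rot}
\nabla_XR=-\tau_X\cdot R,\qquad \nabla^2_{X,X}R=\tau_X\cdot(\tau_X\cdot R)\qquad(X\in T_pM).
\end{equation}
\item There is a $3$-form $\tau$ on $M$ such that, along every geodesic, the Jacobi equation has constant coefficients in a $\nabla^\tau$-parallel frame.
\item There is a $3$-form $\tau$ on $M$ such that $\nabla^\tau R^\tau=0$.
\end{enumerate}
If $M$ is compact, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{4}
\item There is a $3$-form $\tau$ on $M$ such that $R^\tau(\,\cdot\,,\gamma')\gamma'$ is $\nabla^\tau$-parallel along every geodesic $\gamma$.
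\end{enumerate}
\end{teo}

For $\tau=0$ each of these conditions characterizes the locally symmetric spaces. Condition (ii) is the announced definition. It says that the curvature tensor at $\gamma_X(t)$, transported back to $p$, equals $e^{-t\tau_X}R_p+O(t^3)$. It is an algebraic condition on $R$, $\nabla R$ and $\nabla^2R$ at each point separately, and not even continuity of $\tau$ is required.

That naturally reductive spaces satisfy (iii) goes back to Chavel \cite{Ch} and Ziller \cite{Z}. Berndt and Vanhecke \cite{BV} introduced the $\mathfrak C$-spaces, whose Jacobi operators have constant eigenvalues along geodesics, and one speaks of $\mathfrak C_0$-spaces when these operators rotate uniformly \cite{BTV,J2}. As far as we know, it is open whether such spaces are locally homogeneous. The implication from (iii) to (i) shows that they are, in every dimension, when the uniformly rotating frames come from a connection with skew torsion.

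The connections in (iii) and (iv) need not be canonical, but we determine all of them (see Proposition \ref{killing} for (iii)). Cartan and Schouten \cite{CS} proved that flat metric connections with skew torsion occur only on products of Euclidean spaces, compact Lie groups and $7$-spheres; see also \cite{AF,R}. The flat connections on $S^7$ have non-parallel torsion. It turns out that they are the only source of non-parallel torsion when the curvature is parallel.

\begin{teo}\label{CSparallel}
Let $\nabla^\tau$ be a metric connection with skew torsion such that $\nabla^\tau R^\tau=0$. Then $(M,\nabla^\tau)$ is locally the product of a manifold with a canonical connection and a number (possibly zero) of round $7$-spheres with flat connections.
\end{teo}

The main application in \cite{OR1} was the computation of the isometry group of a compact irreducible naturally reductive space. Our arguments give all the isometries directly from the curvature, with no exceptional spaces.

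\begin{teo}\label{isometry}
Let $M$ and $M'$ be locally naturally reductive, and let $\ell:T_pM\to T_{p'}M'$ be a linear isometry that maps $R_p$ to $R'_{p'}$ and $(\nabla R)_p$ to $(\nabla R')_{p'}$. Then $\ell$ is the differential of a local isometry, which is global if both spaces are complete and simply connected. In that case the full isotropy group is
$$\Iso(M)_p=\{\ell\in\OO(T_pM):\ \ell(R_p)=R_p,\ \ell((\nabla R)_p)=(\nabla R)_p\}.$$
\end{teo}

In particular, the Singer invariant of a naturally reductive space is at most one, and this is sharp (Remark \ref{sharp}). Earlier estimates, in terms of Jacobi relations, are due to Jentsch \cite{J1}.

Let us describe the proof of Theorem \ref{main}. In Section 3 the Bianchi and Ricci identities produce, from (ii) or (iii), a connection $\nabla^\tau$ for which $R$ and $\nabla R$ are parallel. Its torsion is then parallel up to $3$-forms with values in the Lie algebra that annihilates $R$. These are controlled by the skew-torsion holonomy theorem of Olmos-Reggiani \cite{OR1} and Nagy \cite{N}. In Section 4 we prove an algebraic splitting lemma, which shows that the torsion can only vary along symmetric de Rham factors. It plays the part of the decomposition theorem for homogeneous spaces used in \cite{OR1}, which is not available here. Section 5 reduces (iv) to (iii).

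\section{Preliminaries and basic facts}

We write $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,W)=\langle R(X,Y)Z,W\rangle$. A $2$-form $\alpha$ is identified with the endomorphism given by $\langle\alpha X,Y\rangle=\alpha(X,Y)$. For a covariant tensor $T$ one has $(B\cdot T)(X_1,\dots,X_k)=-\sum_iT(X_1,\dots,BX_i,\dots,X_k)$, so that $\nabla^\tau_XT=\nabla_XT+\tau_X\cdot T$. The symbol $\cyc$ denotes the cyclic sum over the first three variables.

Given a $3$-form $\tau$ on $M$, put
$$S_X=\nabla^\tau_X\tau,\qquad F(X,Y)=(S_X)_Y-(S_Y)_X,\qquad \Theta_X=(S_X)_X .$$
Since $(\tau_X\cdot\tau)_Y=[\tau_X,\tau_Y]-\tau_{\tau_XY}$, one has $\Theta_X=(\nabla_X\tau)_X$ and
\begin{equation}\label{curv}
R^\tau=R+Q^\tau+F,\qquad\text{where }\ Q^\tau(X,Y)=2\tau_{\tau_XY}-[\tau_X,\tau_Y].
\end{equation}
Explicitly,
\begin{equation}\label{Q}
Q^\tau(X,Y,Z,W)=2\langle\tau_XY,\tau_ZW\rangle+\langle\tau_YZ,\tau_XW\rangle-\langle\tau_XZ,\tau_YW\rangle .
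\end{equation}
So $Q^\tau$ is symmetric under the interchange of the two pairs, and
\begin{gather}
Q^\tau(X,Y)X=-\tau_X\tau_XY,\qquad Q^\tau(X,Y)Y=-\tau_Y\tau_XY,\label{QXY}\\
\cyc\, Q^\tau(X,Y,Z,W)=4\,\cyc\,\langle\tau_XY,\tau_ZW\rangle.\label{cycQ}
\end{gather}
In particular $Q^\tau(X,Y,Y,X)=-\|\tau_XY\|^2$. The Jacobi operators $J_X=R(\,\cdot\,,X)X$ and $J^\tau_X=R^\tau(\,\cdot\,,X)X$ are related by
\begin{equation}\label{jacobiop}
J^\tau_X=(J_X+\tau_X^2)+\Theta_X ,
\end{equation}
which is the decomposition of $J^\tau_X$ into its symmetric and skew-symmetric parts.

Let $\gamma$ be a geodesic. In a $\nabla^\tau$-parallel frame along $\gamma$, the derivative of $\tau_{\gamma'}$ is $\Theta_{\gamma'}$ and the Jacobi equation reads
$$\ddot Y-2\tau_{\gamma'}\dot Y+(J_{\gamma'}+\tau_{\gamma'}^2-\Theta_{\gamma'})Y=0 .$$
Therefore condition (iii) of Theorem \ref{main} is equivalent to
\begin{equation}\label{const}
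\Theta=0\qquad\text{and}\qquad(\nabla^\tau_XR)(X,Y,X,Y)=0\quad\text{for all }X,Y.
\end{equation}
The equation $\Theta=0$ says that $\nabla\tau$ is a $4$-form, i.e.\ that $\tau$ is a {\it Killing form}. It is known to be equivalent to the pair symmetry of $R^\tau$ \cite{I}.

Let $V$ be a Euclidean vector space and let $Z\mapsto U_Z$ be a linear map from $V$ into the algebraic curvature tensors. Define
$$bU(X,Y,Z)=U_Z(X,Y,X,Y)+U_X(Y,Z,X,Y)+U_Y(Z,X,X,Y).$$
If $U$ satisfies the second Bianchi identity, then $bU=0$. The next lemma is the classical polarization argument behind Cartan's criterion.

\begin{lema}\label{polar}
If $bU=0$ and $U_X(X,Y,X,Y)=0$ for all $X,Y$, then $U=0$.
\end{lema}

\begin{proof}
Differentiating $U_X(X,Y,X,Y)=0$ with respect to $X$, in the direction $Z$, gives $2U_X(Y,Z,X,Y)=U_Z(X,Y,X,Y)$. Interchanging $X$ and $Y$ gives $2U_Y(Z,X,X,Y)=U_Z(X,Y,X,Y)$. Hence $bU(X,Y,Z)=2U_Z(X,Y,X,Y)$, and $U_Z$ has zero sectional curvatures.
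\end{proof}

\begin{lema}\label{bianchi}
Let $R$ be an algebraic curvature tensor, let $\tau$ be a $3$-form and let $U_Z=\tau_Z\cdot R$. Then
$$bU(X,Y,Z)=-3\,(R(X,Y)\cdot\tau)(X,Y,Z).$$
\end{lema}

\begin{proof}
Put $N=\tau_XY$ and $\Omega=R(X,Y)$, so that $R(A,B,X,Y)=\Omega(A,B)$. Then
\begin{align*}
U_Z(X,Y,X,Y)&=-2\Omega(\tau_ZX,Y)-2\Omega(\tau_YZ,X),\\
U_X(Y,Z,X,Y)&=-\Omega(N,Z)-\Omega(\tau_ZX,Y)-R(Y,Z,X,N),\\
U_Y(Z,X,X,Y)&=-\Omega(N,Z)-\Omega(\tau_YZ,X)-R(Z,X,Y,N).
\end{align*}
By the first Bianchi identity, the last terms of the last two lines add up to $-\Omega(N,Z)$. So $bU=-3\,\cyc\,\Omega(\tau_XY,Z)$. Finally, for any $2$-form $\Omega$,
\begin{equation}\label{deriv}
\cyc\,\Omega(\tau_XY,Z)=-\cyc\,\tau(X,Y,\Omega Z)=(\Omega\cdot\tau)(X,Y,Z).
\end{equation}
This proves the lemma.
\end{proof}

We shall use the skew-torsion holonomy theorem in the following form, which combines Lemma 2.1, Proposition 2.3 and Theorem 1.4 of \cite{OR1}; see also \cite{N}.

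\begin{teo}\label{STHT}
Let $\gk\subset\so(V)$ be a subalgebra, and let $\gs$ be the space of $3$-forms $\sigma$ such that $\sigma_X\in\gk$ for all $X$. There are decompositions
$$V=V_0\oplus\cdots\oplus V_r\ \text{ (orthogonal)},\qquad\gk=\gk_0\oplus\cdots\oplus\gk_r,\qquad\gs=\gs_1\oplus\cdots\oplus\gs_r,$$
unique up to the order of $V_1,\dots,V_r$, with $\gk_i\subset\so(V_i)$ and $0\neq\gs_i\subset\Lambda^3V_i$, such that for each $i\geq1$ one of the following holds:
\begin{itemize}
\item[(a)] $\gk_i=\so(V_i)$ and $\gs_i=\Lambda^3V_i$;
\item[(b)] $V_i$ is an orthogonal simple Lie algebra of rank at least $2$, $\gk_i=\ad(V_i)$, and $\gs_i$ is spanned by the bracket.
\end{itemize}
In both cases $\gk_i$ acts irreducibly on $V_i$.
\end{teo}

\section{The second derivative of the curvature tensor}

We say that a $3$-form $\tau$ on $T_pM$ is {\it admissible} if, for all $X,Y\in T_pM$,
$$\nabla_XR=-\tau_X\cdot R\qquad\text{and}\qquad(R+Q^\tau)(X,Y)\cdot R=0 .$$
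This notion depends only on $R_p$ and $(\nabla R)_p$.

\begin{prop}\label{second}
Let $\tau$ be a $3$-form on $T_pM$ that satisfies \eqref{rot}. Then $\tau$ is admissible, and $\nabla_W(\nabla R)=-\tau_W\cdot\nabla R$ for all $W\in T_pM$.
\end{prop}

\begin{proof}
Let $D_W=\nabla_W(\nabla R)+\tau_W\cdot\nabla R$, that is,
$$D_{W,X}=\nabla^2_{W,X}R+\tau_W\cdot(\nabla_XR)-\nabla_{\tau_WX}R .$$
For fixed $W$, the tensor $D_W$ has all the symmetries of $\nabla R$, including the second Bianchi identity. By \eqref{rot}, $D_{X,X}=0$. Hence, by the Ricci identity and the first equation of \eqref{rot},
\begin{equation}\label{ricci}
2D_{X,Y}=D_{X,Y}-D_{Y,X}=(R+Q^\tau)(X,Y)\cdot R .
\end{equation}
So it suffices to prove that $D=0$.

We claim that $D_{X,Y}(X,Y,X,Y)=0$. Put $\Omega=R(X,Y)$ and $N=\tau_XY$. For any skew-symmetric $B$,
$$\tfrac12(B\cdot R)(X,Y,X,Y)=\langle BX,\Omega Y\rangle-\langle\Omega X,BY\rangle .$$
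This vanishes for $B=\Omega$. For $B=Q^\tau(X,Y)$ it equals, by \eqref{QXY},
$$\tau(X,\Omega Y,N)+\tau(\Omega X,Y,N)=-(\Omega\cdot\tau)(X,Y,N)-\langle N,\Omega N\rangle .$$
The last term is zero. The other one is zero by Lemma \ref{bianchi}, because $\tau_Z\cdot R=-\nabla_ZR$ satisfies the second Bianchi identity. The claim now follows from \eqref{ricci}.

Differentiating the claim with respect to $Y$, in the direction $W$, we get
$$D_{X,W}(X,Y,X,Y)+2D_{X,Y}(X,W,X,Y)=0 .$$
On the other hand, the second Bianchi identity for $D_X$, together with $D_{X,X}=0$, gives $D_{X,W}(X,Y,X,Y)=D_{X,Y}(X,W,X,Y)$. Therefore
$$D_{W,X}(X,Y,X,Y)=-D_{X,W}(X,Y,X,Y)=0,$$
and $D_W=0$ by Lemma \ref{polar}.
\end{proof}

\begin{prop}\label{jacobi}
If a $3$-form $\tau$ on $M$ satisfies \eqref{const}, then it satisfies \eqref{rot} at every point. Moreover, $R$ and $\nabla R$ are $\nabla^\tau$-parallel.
\end{prop}

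\begin{proof}
Since $\nabla\tau$ is a $4$-form, $\nabla^2\tau$ is alternating in its last four variables. So
$$(R(X,Y)\cdot\tau)(X,Y,Z)=(\nabla^2_{X,Y}\tau)(X,Y,Z)-(\nabla^2_{Y,X}\tau)(X,Y,Z)=0,$$
which is the usual integrability condition for Killing forms (cf.\ \cite{Se}). Let $U_Z=\nabla^\tau_ZR=\nabla_ZR+\tau_Z\cdot R$. Then $bU=0$ by Lemma \ref{bianchi}, and so $U=0$ by \eqref{const} and Lemma \ref{polar}. This is the first equation of \eqref{rot}. The second one follows by differentiating it along a geodesic, since $(\nabla_X\tau)_X=0$. The last assertion follows from Proposition \ref{second}.
\end{proof}

\begin{prop}\label{smooth}
If $M$ satisfies condition {\rm (ii)} of Theorem \ref{main}, then there is a smooth $3$-form $\tau$ on $M$ such that $R$ and $\nabla R$ are $\nabla^\tau$-parallel.
\end{prop}

\begin{proof}
Let $T=(R,\nabla R)$. By Proposition \ref{second}, the linear system
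\begin{equation}\label{system}
\tau_X\cdot T=-\nabla_XT\qquad(X\in T_pM)
\end{equation}
has a solution $\tau\in\Lambda^3T_pM$ for every $p$. So every $\OO(n)$-invariant polynomial in the components of $T$ is constant on $M$, where $n=\dim M$. These polynomials separate the orbits of $\OO(n)$. Thus $T$, regarded as an equivariant map on the orthonormal frame bundle, takes values in a single orbit, and there are smooth local orthonormal frames in which $T$ is constant. In such a frame, the system \eqref{system} has constant coefficients and a smooth right-hand side. Its solution of least norm is then a smooth $3$-form on $M$.
\end{proof}

\section{Admissible forms and the canonical connection}

Let $V=T_pM$ and let $\gk=\{B\in\so(V):B\cdot R=0\}$. We keep the notation of Theorem \ref{STHT} for this algebra. The difference of two admissible forms belongs to $\gs$. We say that a $3$-form $\tau$ {\it splits off} $V_i$, where $i\geq1$, if $\tau_XY=0$ for all $X\in V_i$, $Y\perp V_i$, and the restriction $\tau_{|V_i}$ belongs to $\gs_i$.

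\begin{lema}[Splitting lemma]\label{splitting}
Let $\tau$ and $\tau+\sigma$ be admissible. If the component of $\sigma$ in $\gs_i$ is not zero, then $\tau$ splits off $V_i$.
\end{lema}

\begin{proof}
Write $U=V_i$ and $W=V_i^\perp$. Note that $\sigma\in\Lambda^3U\oplus\Lambda^3W$. The tensor $R+Q^\tau$ is pair symmetric and takes values in $\gk$, which leaves $U$ invariant. Hence, as for connections with parallel torsion (cf.\ \cite{CMS}),
\begin{equation}\label{mixed}
R(X,Y)=-Q^\tau(X,Y)\qquad(X\in U,\ Y\in W).
\end{equation}
The same holds for $\tau+\sigma$. Subtracting and using \eqref{Q} we obtain, for such $X,Y$ and arbitrary $A,B$,
\begin{multline}\label{diff}
2\langle\tau_XY,\sigma_AB\rangle+\langle\tau_YA,\sigma_XB\rangle+\langle\sigma_YA,\tau_XB\rangle\\
-\langle\tau_XA,\sigma_YB\rangle-\langle\sigma_XA,\tau_YB\rangle=0 .
\end{multline}
Let $U_1\neq0$ be the linear span of $\{\sigma_AB:A,B\in U\}$. It is the orthogonal complement, in $U$, of the kernel of $\sigma_{|U}$. So it is also spanned by the vectors $\sigma_AB$ with $A,B\in U_1$.

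Take first $A,B\in U$, and let $\varphi\in\so(U)$ be the restriction to $U$ of the $2$-form $\tau_Y$. Then \eqref{diff} becomes
$$2\sigma(\varphi X,A,B)+\sigma(X,\varphi A,B)+\sigma(X,A,\varphi B)=0 .$$
This says that $\sigma(\varphi X,A,B)=(\varphi\cdot\sigma)(X,A,B)$, so this expression is alternating in $X,A,B$. Then the three terms above are equal, up to the factor $2$, and hence they vanish. Thus $\tau(U_1,U,W)=0$.

Take now $X,A\in U_1$ and $B\in W$. The first three terms of \eqref{diff} are zero, and so is the fourth one by what we have just proved. Hence $\tau(\sigma_XA,Y,B)=0$, that is, $\tau(U_1,W,W)=0$. Altogether, $\tau_XY=0$ for $X\in U_1$, $Y\in W$.

Let $\{Y_j\}$ be an orthonormal basis of $W$. By \eqref{mixed},
$$\sum_j\|\tau_XY_j\|^2=\sum_jR(X,Y_j,Y_j,X)\qquad(X\in U).$$
The right-hand side is a $\gk_i$-invariant quadratic form on $U$, so it is a multiple of the metric. It vanishes on $U_1$. Therefore $\tau_XY=0$ for all $X\in U$, $Y\in W$.

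It remains to prove that $\tau_{|U}\in\gs_i$, which is obvious in case (a) of Theorem \ref{STHT}. In case (b) we may take $[X,Y]=\sigma_XY$ as the bracket of $U$. Let $\gp$ be the orthogonal complement of $\ad(U)$ in $\so(U)$, on which $U$ acts by $X.B=[\ad X,B]$. Let $f(X)$ be the $\gp$-component of $\tau_X$, for $X\in U$. For $X,Y\in U$, the endomorphism $Q^{\tau+\sigma}(X,Y)-Q^\tau(X,Y)$ belongs to $\ad(U)$. Its $\gp$-component gives
\begin{equation}\label{cocycle}
X.f(Y)-Y.f(X)=2f([X,Y]).
\end{equation}
Let $\{e_k\}$ be an orthonormal basis for the negative of the Killing form, so that $\sum_k(\ad e_k)^2=-1$. Let us recall that $\sum_ke_k.(e_k.B)=-2B$ for $B\in\gp$ (cf.\ \cite{K2}). In fact, this sum equals $-2B-2\sum_k\ad e_k\,B\ad e_k$, and $\sum_k\langle\ad e_k\,B\ad e_k\,X,Y\rangle$ is a multiple of $\trace(B\ad[X,Y])=0$.

Put $X=e_k$, $Y=[e_k,Z]$ in \eqref{cocycle} and sum over $k$. Since $\sum_k[e_k,Z]\otimes e_k=-\sum_ke_k\otimes[e_k,Z]$, we get
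$$\sum_ke_k.f([e_k,Z])=-f(Z),\qquad\sum_k[e_k,Z].f(e_k)=f(Z).$$
Next, put $X=e_k$, $Y=Z$ in \eqref{cocycle}, apply $e_k$ and sum. With $w=\sum_ke_k.f(e_k)$, this gives
$$-2f(Z)-Z.w-f(Z)=-2f(Z).$$
So $f(Z)=-Z.w$, and then $X.f(Y)-Y.f(X)=f([X,Y])$. Comparing with \eqref{cocycle}, $f$ vanishes on $[U,U]=U$. Thus $\tau_{|U}\in\gs_i$.
\end{proof}

Assume that there is an admissible form $\tau$ at $p$. Let $I$ be the set of indices $i\geq1$ such that $\tau$ splits off $V_i$, and define
$$\tau^0=\tau-\sum_{i\in I}\tau_{|V_i}.$$
The set $I$ does not change if we add to $\tau$ an element of $\gs$. By Lemma \ref{splitting}, two admissible forms can only differ by an element of $\bigoplus_{i\in I}\gs_i$. Therefore {\it $\tau^0$ depends only on $R_p$ and $(\nabla R)_p$}. Any linear isometry between tangent spaces that preserves these two tensors also preserves $\tau^0$.

\begin{prop}\label{canonical}
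Assume that $R$ and $\nabla R$ are $\nabla^\tau$-parallel, for some $3$-form $\tau$ on $M$. Then:
\begin{enumerate}
\item $\tau^0$ is smooth and $\nabla^0=\nabla+\tau^0$ is a canonical connection.
\item Locally $M=M_*\times\prod_{i\in I}M_i$, where $M_i$ is tangent to $V_i$ and $\tau^0$ is a form on $M_*$. In case {\rm (a)}, $M_i$ has constant curvature. In case {\rm (b)}, $M_i$ is locally a compact simple Lie group with a bi-invariant metric, or its symmetric dual.
\end{enumerate}
\end{prop}

\begin{proof}
The form $\tau$ satisfies \eqref{rot} at every point, so it is admissible by Proposition \ref{second}, and $\tau^0$ is defined everywhere. The $\nabla^\tau$-parallel transport preserves $R$ and $\nabla R$, and hence $\tau^0$. So $\tau^0$ is smooth and $\nabla^\tau$-parallel. Let $\sigma=\tau-\tau^0$. Then $\sigma_X\cdot R=0$, since $\sigma\in\gs$. Moreover $\sigma_X\cdot\tau^0=0$, since $\sigma_X$ acts only on $\bigoplus_{i\in I}V_i$, which lies in the kernel of $\tau^0$. Thus $R$ and $\tau^0$ are parallel for $\nabla^0=\nabla^\tau-\sigma$. By \eqref{curv}, the curvature of $\nabla^0$ is $R+Q^{\tau^0}$, which is then parallel. This proves (i).

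On a simply connected open set, each $V_i$ with $i\in I$ extends to a $\nabla^0$-parallel distribution. It lies in the kernel of $\tau^0$, so it is also $\nabla$-parallel. For $X\in V_i$ we have $\nabla_X\tau^0=0$ and $\nabla_XR=0$. The local de Rham theorem then gives the product decomposition, with $M_i$ locally symmetric. The curvature operator of $M_i$ takes values in $\gk_i$ and commutes with $\gk_i$. In case (a) this gives constant curvature. In case (b) it gives $R(X,Y)=c\ad[X,Y]$ on $V_i$, and $c\neq0$ because $\gk_i\neq\so(V_i)$.
\end{proof}

\section{Connections with parallel curvature}

In this section we assume that $\nabla^\tau R^\tau=0$, and parallel means $\nabla^\tau$-parallel. At a given point write $R^\tau(X,Y)=\sum_a\alpha_a(X,Y)A_a$, where $\{A_a\}$ is a basis of the linear span of the curvature endomorphisms. Each $A_a$ annihilates all parallel tensors. Let $\ga\subset\so(V)$ be the Lie algebra generated by the $2$-forms $\alpha_a$. Let
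$$V^0=\{Z\in V:R^\tau(Z,\cdot\,)=0\}$$
be its space of fixed vectors, and let $V^1=(V^0)^\perp$. These spaces form parallel subbundles.

The second Bianchi identity of $\nabla^\tau$ reduces to $\cyc\,R^\tau(\tau_XY,Z)=0$. By \eqref{deriv}, this means that $\tau$ is $\ga$-invariant. Since the $\ga$-invariant $3$-forms are a parallel subbundle, each $S_X$ is $\ga$-invariant too. If $Z,W\in V^0$, then $\tau_ZW$ is fixed by $\ga$. So $\tau_Z$ leaves $V^0$ and $V^1$ invariant, and we write $\rho_Z\in\so(V^1)$ for its restriction to $V^1$.

\begin{lema}\label{V1}
$S_X=0$ for all $X\in V^1$.
\end{lema}

\begin{proof}
Write $S=S^0+S^1$, where $S^j_X=S_{X^j}$ and $X^j$ is the $V^j$-component of $X$. Let $F=F^0+F^1$ be the corresponding decomposition. The tensors $S^0$, $F^0$ and $Q^\tau$ are $\ga$-invariant. The tensor $S^1$ lies in a sum of copies of $V^1$, so $F^1$ is orthogonal to all $\ga$-invariant tensors. It is also orthogonal to $R$, by the first Bianchi identity. So, by \eqref{curv},
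$$\|F^1\|^2=\langle F^1,R^\tau\rangle=2\sum_{a,j,k}S^1_{e_j}(\alpha_ae_j,e_k,A_ae_k),$$
where $\{e_j\}$ is an orthonormal basis of $V$. If $\eta$ is a $3$-form with $\alpha\cdot\eta=0$, then
\begin{align*}
\sum_k\eta(\alpha X,e_k,Ae_k)&=-\sum_k\big(\eta(X,\alpha e_k,Ae_k)+\eta(X,e_k,\alpha Ae_k)\big)\\
&=\sum_k\eta(X,e_k,[A,\alpha]e_k).
\end{align*}
Therefore $\|F^1\|^2=2\sum_{j,k}S^1_{e_j}(e_j,e_k,\beta e_k)$, where $\beta=\sum_a[A_a,\alpha_a]$. Now $\beta$ is a contraction of $R^\tau$, so it is parallel and commutes with every $A_a$. Then $\|\beta\|^2=-\sum_a\langle[A_a,\beta],\alpha_a\rangle=0$, and so $F^1=0$.

Thus $S^1_X(Y,Z,W)$ is symmetric in $X,Y$ and skew-symmetric in $Y,Z$. Such a tensor is zero.
\end{proof}

\begin{prop}\label{parallel}
If $\nabla^\tau R^\tau=0$, then $\tau$ satisfies \eqref{const}. Moreover $S\in\Lambda^4V^0$, and $[\rho_Z,\rho_W]=\rho_{\tau_ZW}$ for all $Z,W\in V^0$.
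\end{prop}

\begin{proof}
Let $Z,W\in V^0$ and $X,Y\in V^1$. Define $s(Z,W)=(\nabla^\tau_Z\rho)_W$, so that $\langle s(Z,W)X,Y\rangle=S_Z(W,X,Y)$. Since $R^\tau(X,Z)=0$, formula \eqref{curv} and Lemma \ref{V1} give
\begin{equation}\label{e1}
(R+Q^\tau)(X,Z,Y,W)=\langle s(Z,W)X,Y\rangle .
\end{equation}
The left-hand side is pair symmetric, so $s(Z,W)=-s(W,Z)$. Then $R^\tau(Z,W)=0$ gives
\begin{equation}\label{e2}
(R+Q^\tau)(Z,W,X,Y)=-2\langle s(Z,W)X,Y\rangle .
\end{equation}
By Lemma \ref{V1}, $F(X,Y)=0$. So the left-hand side of \eqref{e2} equals $R^\tau(X,Y,Z,W)$, and therefore $s$ is parallel.

Let us take the cyclic sum of $(R+Q^\tau)(Z,W,X,Y)$ over $Z,W,X$. By \eqref{e1} and \eqref{e2} it equals $-4\langle s(Z,W)X,Y\rangle$. By the first Bianchi identity and \eqref{cycQ} it equals $4\langle(\rho_{\tau_ZW}-[\rho_Z,\rho_W])X,Y\rangle$. Hence
$$s(Z,W)=[\rho_Z,\rho_W]-\rho_{\tau_ZW}.$$
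If $\{e_k\}$ is an orthonormal basis of $V^0$, it follows that
$$\sum_k\langle s(Z,e_k),\rho_{e_k}\rangle=0 .$$
In fact, $\langle[\rho_Z,\rho_{e_k}],\rho_{e_k}\rangle=0$, and $\sum_k\langle\rho_{\tau_Ze_k},\rho_{e_k}\rangle=0$ because $\tau_Z$ is skew-symmetric. This identity holds at every point, and we differentiate it in the direction $Z$. Since $s$ is parallel and $\nabla^\tau_Z\rho=s(Z,\cdot\,)$, we obtain $\sum_k\|s(Z,e_k)\|^2=0$. So $s=0$.

By \eqref{e2}, $R^\tau$ now belongs to $\Lambda^2V^1\otimes\Lambda^2V^1$, and there it coincides with $R+Q^\tau$. Thus $R^\tau$ is pair symmetric and $J^\tau_X$ is symmetric. By \eqref{jacobiop}, $\Theta=0$. Then $J_{\gamma'}=J^\tau_{\gamma'}-\tau_{\gamma'}^2$ is parallel along every geodesic $\gamma$, which proves \eqref{const}. Finally $S$ is a $4$-form, since $\Theta=0$, and it lies in $\Lambda^4V^0$ by Lemma \ref{V1}.
\end{proof}

\section{The proof of the main theorems}

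\begin{proof}[Proof of Theorem \ref{main}]
It is clear that (i) implies (iv) and that (iv) implies (v). By Proposition \ref{parallel}, (iv) implies (iii). By Proposition \ref{jacobi}, (iii) implies (ii). By Propositions \ref{smooth} and \ref{canonical}, (ii) implies (i).

Assume finally that $M$ is compact and that (v) holds. By \eqref{jacobiop}, both $\Theta_{\gamma'}$ and $J_{\gamma'}+\tau^2_{\gamma'}$ are $\nabla^\tau$-parallel along every geodesic $\gamma$. So, in a $\nabla^\tau$-parallel frame, $\tau_{\gamma'(t)}=\tau_{\gamma'(0)}+t\,\Theta_{\gamma'(0)}$ for all $t\in\mathbb R$. Since $\tau$ is bounded, $\Theta=0$. Then $J_{\gamma'}$ is $\nabla^\tau$-parallel, and (iii) holds.
\end{proof}

\begin{prop}\label{killing}
A $3$-form $\tau$ is as in condition {\rm (iii)} of Theorem \ref{main} if and only if $(M,\nabla^\tau)$ is locally the product of a manifold with a canonical connection and of spaces of constant curvature on which the torsion is a Killing form.
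\end{prop}

\begin{proof}
Such a product satisfies \eqref{const}. Conversely, if \eqref{const} holds, then Proposition \ref{canonical} applies to $\tau$, by Proposition \ref{jacobi}. Locally $\tau=\tau^0+\sum_{i\in I}\sigma_i$, where $\sigma_i$ is a section of the $\nabla$-parallel bundle $\gs_i\subset\Lambda^3V_i$. Both $\tau$ and $\tau^0$ are Killing forms, and hence so is $\sigma=\sum\sigma_i$. If $A,B,C\in V_i$ and $Y\perp V_i$, then
$$(\nabla_Y\sigma_i)(A,B,C)=-(\nabla_A\sigma)(Y,B,C)=0 .$$
So $\sigma_i$ is a Killing form on $M_i$, and $\nabla^\tau$ is a product connection.

In case (a) the factor $M_i$ has constant curvature. In case (b), $\sigma_i$ is the product of a function $h$ and the bracket, which is $\nabla$-parallel. The Killing equation is $dh(X)\ad X=0$, so $h$ is constant. Since $\ad X$ annihilates the bracket and $R$, the connection on $M_i$ is canonical.
\end{proof}

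\begin{proof}[Proof of Theorem \ref{CSparallel}]
By Propositions \ref{parallel} and \ref{killing} we may assume that $M$ has constant curvature $\kappa$ and that $S\neq0$ at some point. We work at that point, with the notation of Section 5. Since $S\in\Lambda^4V^0$, we have $\dim V^0\geq4$. For $Z\in V^0$, the equation $R^\tau(Z,\cdot\,)=0$ and \eqref{curv} give
\begin{equation}\label{cross}
\|\tau_ZX\|^2=\kappa\,(\|Z\|^2\|X\|^2-\langle Z,X\rangle^2)\qquad(X\in V).
\end{equation}
On $V^0$ we have $R+Q^\tau+2S=0$. By the first Bianchi identity and \eqref{cycQ},
$$3\,S_{Z_1}(Z_2,Z_3,Z_4)=-2\,\cyc\,\langle\tau_{Z_1}Z_2,\tau_{Z_3}Z_4\rangle\qquad(Z_j\in V^0).$$
So the product $\tau_ZW$ on $V^0$ does not satisfy the Jacobi identity. In particular it is not zero, and $\kappa>0$ by \eqref{cross}.

If $V^1\neq0$, then \eqref{cross} shows that $\rho:V^0\to\so(V^1)$ is injective. By Proposition \ref{parallel} it maps this product to the commutator, a contradiction. Thus $V^0=V$ and $\nabla^\tau$ is flat. Now \eqref{cross} says that $\kappa^{-1/2}\tau$ is a vector cross product on $V$. Since $\dim V\geq4$, we conclude that $\dim V=7$ \cite{BG}.
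\end{proof}

\begin{nota}
Along each single geodesic, conditions (ii) and (iii) hold in any space whose geodesics are orbits of one-parameter groups of isometries. It suffices to move a frame by the group, and to replace $\tau_X$ by the angular velocity of this frame. Kaplan's $6$-dimensional nilmanifold \cite{Ka} is such a space, and it is not naturally reductive. So the linear dependence of $\tau_X$ on $X$ is essential. In (iv) it is essential that the torsion be skew, since every Riemannian manifold has flat metric connections locally.
\end{nota}

\begin{nota}
We do not know whether the first equation of \eqref{rot}, assumed at every point, already implies that $M$ is locally naturally reductive. Nor do we know whether compactness is needed in (v).
\end{nota}

\section{The calculation of the full isometry group}

\begin{proof}[Proof of Theorem \ref{isometry}]
If $\nabla^\tau$ is a canonical connection on $M$, then $R=R^\tau-Q^\tau$ is $\nabla^\tau$-parallel, and hence so is the tensor $\nabla_XR=-\tau_X\cdot R$. By Proposition \ref{canonical}, $M$ has the canonical connection $\nabla^0$. Its torsion $2\tau^0$ and its curvature $R+Q^{\tau^0}$ at $p$ depend only on $R_p$ and $(\nabla R)_p$. The same holds for $M'$, so $\ell$ preserves these two tensors.

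A linear isomorphism that preserves the torsion and the curvature of two connections, for which these tensors are parallel, is the differential of a local affine map. This map is a global isomorphism if the manifolds are simply connected and the connections are complete \cite[Chapter VI, Theorems 7.4 and 7.8]{KN}. Here the connections have the Riemannian geodesics, so they are complete if the metrics are. Since they are metric connections and $\ell$ is a linear isometry, the affine map is an isometry.
\end{proof}

The next result follows at once from Theorem \ref{main} (ii) and Theorem \ref{isometry}.

\begin{cor}
Let $M$ be a connected Riemannian manifold. Assume that, for each $p\in M$, the tensors $R$, $\nabla R$ and $\nabla^2R$ at $p$ are those of some naturally reductive space $N_p$. Then $M$ is locally isometric to each $N_p$.
\end{cor}

\begin{nota}
The connection $\nabla^0$ is invariant under every isometry of $M$, not only under those in the identity component. By Proposition \ref{canonical}, any other canonical connection differs from $\nabla^0$ only along local factors of constant curvature or of group type. This agrees with the uniqueness theorems of \cite{OR1,OR2}.
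\end{nota}

\begin{nota}\label{sharp}
The tensor $\nabla R$ is needed in Theorem \ref{isometry} even to obtain the isotropy algebra. Let $M=\SU(3)/T^2$, with the normal homogeneous metric and its nearly K\"ahler structure $\mathcal J$. The tensor $R$ is invariant under $\mathcal J$ by \cite{G}, and under $e^{2\pi\mathcal J/3}$, which belongs to the isotropy group. The weights of the circle $\{e^{t\mathcal J}\}$ that occur in $R$ are then multiples of $12$, of absolute value at most $4$. So the whole circle preserves $R$. It contains $-\operatorname{Id}$, which does not preserve $\nabla R\neq0$. Hence the Singer invariant of $M$ is exactly one.
\end{nota}

\end{document}
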